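\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\Fam}{\mathcal{F}(\mathbf{w},\lambda,d+1)}
\newcommand{\Fol}{\mathscr{F}_2(d+1,n)}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
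\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dive}{div}

\title[Components associated to the affine Lie algebra]{Components associated to the affine Lie algebra without Kupka hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when the two-dimensional foliations of degree $d+1$ on $\PP^n$ attached to the affine Lie algebra fill an irreducible component of the space of foliations. For large classes of these families, in every dimension $n\geq3$, we give necessary and sufficient arithmetic conditions, with no assumption on the singularities. For fixed weights, this settles all but a bounded number of families in each degree. It also produces at least $c_n d^{\,n^2-n-1}$ components for large $d$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\mathscr{F}_k(d,n)$ be the variety of holomorphic foliations of dimension $k$ and degree $d$ on $\PP^n$, $n\geq3$. Its irreducible components are understood only in small degree; see \cite{CL,CM,CLP}. In arbitrary degree, one usually finds a component by taking a natural family and proving that some member cannot be deformed out of it. This paper concerns the families attached to the affine Lie algebra $\mathfrak{aff}(\C)$. They were introduced by Calvo-Andrade, Cerveau, Giraldo and Lins Neto \cite{CCGL} for $n=3$, and by da Costa \cite{C} for all $n$.

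Fix relatively prime integers $w_1>\dots>w_n\geq1$. Put $\bw=(w_1,\dots,w_n)$, $w_0=0$ and $S=\sum w_ix_i\,\partial/\partial x_i$. A polynomial vector field $X$ on $\C^n$ with $[S,X]=\lambda X$ gives an integrable form
$$\omega=i_Si_X(dx_1\wedge\dots\wedge dx_n).$$
Let $\Fam\subset\Fol$ be the set of foliations defined, in some affine chart, by such a form without zeros in codimension one. Its closure is irreducible or empty. The problem is to decide when it is an irreducible component.

\begin{definition}
A zero of $\omega$ is a \emph{Kupka} singularity if $d\omega$ does not vanish there. It is \emph{weakly generalized Kupka} (WGK) if the zero set of the germ of $d\omega$ has codimension at least three, and \emph{generalized Kupka} (GK) if this set is at most a point.
\end{definition}

\begin{thm}[{\cite[Theorem A]{C}}]\label{old}
Let $d\geq1$ and $\lambda>0$. If some member of $\Fam$ has only WGK singularities and is GK at the origin of the chart, then $\overline{\Fam}$ is an irreducible component of $\Fol$.
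\end{thm}

The case $n=3$ goes back to \cite{CCGL}, and Lizarbe \cite{L} considered repeated weights. The components containing a foliation with only GK singularities are listed in \cite{C} for $n=3,4$, and they are scarce. For $n=3$ the list has $O(d^{1+\varepsilon})$ entries in degree $d+1$, and the weights $(q+1,q,1)$ with $q\geq3$ never occur. The stability theorems for split or locally free tangent sheaves \cite{CP,PS,V} also require the non-Kupka singularities to have codimension at least three. For $n=3$ and degree three, da Costa, Lizarbe and Pereira \cite{CLP} went beyond this condition in their classification of the components without rational first integral. They found generically non-reduced components, which no computation of tangent spaces can detect.

Our criteria involve only the monomials that may occur in $X$. Consider the affine lattice of rank $n-1$
$$\cH=\Big\{m=(m_0,\dots,m_n)\in\Z^{n+1}\ \Big|\ \sum m_i=d-1,\ \sum w_im_i=\lambda\Big\}.$$
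Let $\cA^+\subset\cH$ be the set of points with nonnegative entries. Let $\cA$ consist of $\cA^+$ and the points of $\cH$ with one entry equal to $-1$ and the others nonnegative. The \emph{rank} of a subset of $\cH$ is the dimension of its affine span, and $\rho\leq n-1$ denotes the rank of $\cA$. We call the variable $x_j$ \emph{fixed} if it divides $x^m$ for every $m\in\cA^+$. Finally, let $\mathfrak{s}$ be the space of fields $\sum_{i=0}^n s_ix_i\,\partial/\partial x_i$ such that $\sum s_im_i$ is constant on $\cA$.

\begin{thmA}
Let $n\geq3$ and $d\geq1$. Assume one of the following:
\begin{enumerate}[(i)]
\item $\cA^+\neq\emptyset$ and no variable is fixed;
\item for some member of $\Fam$, the non-Kupka singularities have codimension at least three.
\end{enumerate}
Then $\overline{\Fam}$ is an irreducible component of $\Fol$ if and only if $\rho=n-1$. More generally, if $\rho\geq2$, exactly one irreducible component contains $\Fam$, and it is obtained by letting $S$ vary in $\mathfrak{s}$.
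\end{thmA}

Case (ii) contains Theorem \ref{old}: the hypotheses on $\lambda$ and on the origin are replaced by a necessary condition. Its proof uses the method of \cite{CP}, and for $n=3$ it is close to results of \cite{CLP}. The main case is (i), where nothing is assumed about the singularities.

Fixed variables give rise to two further obstructions. The next theorem gives a range in which there are no others.

\begin{thmB}
Let $n\geq3$, $d\geq2$ and $\Fam\neq\emptyset$. Assume that $\cA^+$ generates the affine lattice $\cH$; if $n=3$, assume only that $\cA^+\neq\emptyset$. Assume also:
\begin{itemize}
\item[$(*)$] if $x_j$ is fixed and $m\in\cA$ has $m_j=0$, then no other entry of $m$ is zero.
\end{itemize}
Then $\overline{\Fam}$ is an irreducible component of $\Fol$ if and only if the following three conditions hold:
\begin{enumerate}[(1)]
\item $\rho=n-1$;
\item for each $j$, the integers $m_j+1$, $m\in\cA$, are relatively prime;
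\item there is no pair $i\neq j$ such that $m_j>m_i$ for all $m\in\cA$.
\end{enumerate}
\end{thmB}

These theorems do not decide every family. Conditions (1)--(3) are necessary whenever $\cA^+\neq\emptyset$, but Example \ref{counter} shows that they are not sufficient without $(*)$. When $\cA^+$ is empty, our only sufficient condition is the one in Theorem A(ii). For given weights, however, the number of undecided families in each degree is bounded. Put $g_j=\gcd\{w_i-w_k\mid i,k\neq j\}$, where all indices run from $0$ to $n$.

\begin{thmC}
Let $n\geq3$.
\begin{enumerate}[(a)]
\item For each $\bw$ there is a constant $c(\bw)$ with the following property. Let $d\geq2$, and let $\lambda$ be at distance more than $c(\bw)$ from both $(d-1)w_n$ and $(d-1)w_2$. Then $\overline{\Fam}$ is an irreducible component of $\Fol$ if and only if
$$(d-1)w_n<\lambda<(d-1)w_2\quad\text{and}\quad\lambda\equiv(d-1)w_i \pmod{g_j}\ \text{ for all }i\neq j.$$
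These congruences define exactly one class modulo $g_0\cdots g_n$.
\item There is $c_n>0$ such that, for all large $d$, at least $c_nd^{\,n^2-n-1}$ irreducible components of $\Fol$ have the form $\overline{\Fam}$.
\end{enumerate}
\end{thmC}

In particular, every $\bw$ yields components in every sufficiently large degree. On $\PP^3$ we obtain at least $c_3d^5$ components, against $O(d^{1+\varepsilon})$ of GK type.

The proofs use reduction modulo $p$. The starting idea is due to Mendson and Pereira \cite[\S6]{MP}: in codimension one, the kernel of the $p$-curvature keeps its degree under deformation if the degeneracy divisor is free from $p$-th powers. Mendson \cite{M} proved reducedness results for that divisor for generic foliations on $\PP^2$. In higher codimension the rank of the $p$-curvature could jump under deformation, so that the kernel disappears. We exclude this by showing that a determinant formed with $X,X^p,X^{p^2},\dots$ is square-free on the torus.

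Section 2 reduces the problem to lifting $S$ along deformations and establishes the obstructions. Section 3 contains the argument in characteristic $p$ and the proof of Theorem A. Theorems B and C are proved in Section 4, together with some examples.

\section{Preliminaries}

\subsection{The families in homogeneous coordinates}
Put $e=d-1$, $\partial_i=\partial/\partial x_i$, $\delta_i=x_i\partial_i$, $R=\sum_{i=0}^n\delta_i$ and $S=\sum_{i=0}^n w_i\delta_i$. Let $\mathfrak{t}$ be the span of the $\delta_i$, and write $\xi(x^m)=\pair{m}{\xi}x^m$ for $\xi\in\mathfrak{t}$. We give $x_i$ \emph{degree} $1$ and \emph{weight} $w_i$, and $\partial_i$ degree $-1$ and weight $-w_i$. Thus linear vector fields have degree $0$. Both gradings are by integers, in any characteristic. When $\cA^+\neq\emptyset$ we put $\mu_j=\min_{m\in\cA^+}m_j$.

The space $W$ of polynomial vector fields of degree $e$ and weight $\lambda$ consists of the sums
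$$X=\sum_{m\in\cA}x^m\xi_m,\qquad \xi_m\in\mathfrak{t},\qquad \xi_m\in\C\delta_i\ \text{ if }m_i=-1.$$
For $m\in\cA^+$ and $m'\in\cA\setminus\{m\}$ we have
\begin{equation}\label{nonzero}
\pair{m'-m}{\xi_{m'}}\neq0\quad\text{as a linear form on }W.
\end{equation}

Let $V$ be the space of polynomial $3$-vector fields of degree $e$, and $V_k$ its part of weight $\lambda+k$. For $\Theta\in V$, let $\Theta^{ij}$ be its contraction with $dx_i\wedge dx_j$. Let $C\subset V$ be the cone defined by
\begin{equation}\label{cone}
R\wedge\Theta=0,\qquad\Theta^{ij}\wedge\Theta=0,\qquad[\Theta^{ij},\Theta^{kl}]\wedge\Theta=0.
\end{equation}
These equations have integer coefficients. Over a local ring in which some coefficient of $\Theta$ is a unit, they say that $\{v\mid v\wedge\Theta=0\}$ is an involutive direct summand of rank three containing $R$.

Through $\Omega=i_\Theta(dx_0\wedge\dots\wedge dx_n)$, the points of $\Fol$ are the lines spanned by elements of $C$ with coprime coefficients. Put $\Theta_X=R\wedge S\wedge X$, and let $W^\circ\subset W$ be the open set on which $\Theta_X$ has coprime coefficients. Then $\Fam$ consists of the linear conjugates of the $\Theta_X$ with $X\in W^\circ$; see \cite[\S2]{C}.

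\begin{lemma}\label{basic}
The following hold in characteristic $0$ and in characteristic greater than $w_1$.
\begin{enumerate}[(a)]
\item A polynomial $3$-vector field $\Theta$ with $R\wedge\Theta=S\wedge\Theta=0$ equals $R\wedge S\wedge Z$ for a polynomial vector field $Z$.
\item If $X\in W^\circ$, the sheaf of vector fields tangent to $\Theta_X$ is free with basis $R,S,X$.
\item Let $X\in W^\circ$, and let $Y$ be a rational vector field of degree $0$ and nonzero weight tangent to $\Theta_X$. If $x^mY$ is polynomial for some $m\in\cA^+$, then $R\wedge S\wedge Y=0$.
\item Let $\cA'\subset\cA$ meet $\cA^+$. A general $X$ supported on $\cA'$ lies in $W^\circ$ if and only if, for each $j$, some $m\in\cA'$ has $m_j\leq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The bivector $R\wedge S$ vanishes only on the coordinate axes, which have codimension $n\geq3$. On their complement $U$, local solutions $Z$ exist and differ by combinations of $R$ and $S$. They can be glued because $H^1(U,\cO)=0$, and the result extends across the axes.

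(b) If $v=aR+bS+cX$ is regular, then $a\Theta_X$, $b\Theta_X$ and $c\Theta_X$ are regular. Hence so are $a,b,c$.

(c) By (b), the coefficient of $X$ in $x^mY$ is a polynomial. It has degree $0$ and nonzero weight, so it vanishes.

(d) If all $m_j$ are positive, then $x_j$ divides $X$. Conversely, assume the condition. At a point of $(\C^*)^{n+1}$ the value of $X$ is arbitrary, so the vanishing of $\Theta_X$ there imposes $n-1\geq2$ conditions. Hence a general $\Theta_X$ has no divisorial zeros in the torus. For each $j$, some allowed monomial field $x^u\partial_i$ has $u_j=0$, and $R\wedge S\wedge\partial_i$ is not divisible by $x_j$.
\end{proof}

\subsection{Lifting $S$ along deformations}
Fix $X\in W^\circ$ and put $\Theta=\Theta_X$. Let $N$ be the space of rational vector fields modulo those tangent to $\Theta$. We call $\nu\in N$ \emph{regular} (along a hypersurface, or everywhere) if $\nu\wedge\Theta$ has no pole there. We call it \emph{linear} if it is the class of a linear vector field, and \emph{flat} if $[v,\nu]=0$ in $N$ for $v=R,S,X$.

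By a \emph{tangent vector} we mean $\Theta'\in V$ such that $\Theta+t\Theta'$ satisfies \eqref{cone} modulo $t^2$. A field $v$ tangent to $\Theta$ then deforms to a tangent field $v+t\alpha(v)$, where $\alpha(v)\in N$ is given by $\alpha(v)\wedge\Theta=-v\wedge\Theta'$. We put
$$\sigma(\Theta')=\alpha(S).$$
This is a regular element of $N$ of degree $0$. It has weight $k$ if $\Theta'\in V_k$.

\begin{lemma}\label{first}
Let $\Theta'\in V_k$ be a tangent vector. If $k=0$, then $\sigma(\Theta')$ is flat. If $k\neq0$ and $\sigma(\Theta')$ is linear, then $\Theta'=L_Z\Theta$ for a linear field $Z$ of weight $k$.
\end{lemma}

\begin{proof}
Involutivity gives $[S,\alpha(X)]-[X,\alpha(S)]=\lambda\alpha(X)$. As $\alpha(X)$ has weight $\lambda+k$, this reads $[X,\sigma(\Theta')]=k\,\alpha(X)$. The first claim follows.

Suppose that $k\neq0$ and that $\sigma(\Theta')$ is the class of a linear field $Z$ of weight $k$. The tangent vector $k\Theta'+L_Z\Theta\in V_k$ has $\sigma=kZ+[Z,S]=0$, and hence $\alpha=0$. So it is a polynomial multiple of $\Theta$. Comparing degrees and weights, it is zero.
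\end{proof}

We shall verify two properties of a field $X\in W^\circ$.
\begin{itemize}
\item[(P)] Let $k\geq1$ and $\Theta_X+\sum_{l\geq k}\Theta_l\in C$, where either $\Theta_l\in V_l$ for all $l$, or $\Theta_l\in V_{-l}$ for all $l$. Then $\sigma(\Theta_k)$ is linear.
\item[(Q)] Every regular flat element of $N$ of degree $0$ and weight $0$ is the class of an element of $\mathfrak{s}$.
\end{itemize}
In (P), the flow of $S$ shows that $\Theta_X+\sum t^l\Theta_l\in C$ for all $t$. In particular $\Theta_k$ is a tangent vector. Note that (P) concerns only tangent vectors that come from actual deformations.

\begin{prop}\label{criterion}
Assume that (P) holds for one $X_1\in W^\circ$, and that (Q) holds on a subset of $W^\circ$ that is dense in the usual topology. Then exactly one irreducible component of $\Fol$ contains $\Fam$. It is the closure of the set of foliations conjugate to some $R\wedge S'\wedge X$, with $S'\in\mathfrak{s}$ and $X\in W$. If $\rho=n-1$, it equals $\overline{\Fam}$.
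\end{prop}

\begin{proof}
Put $\Theta=\Theta_{X_1}$. Let $I$ be the span of the $L_Z\Theta$ with $Z$ linear of nonzero weight. Choose a graded space $\mathfrak{g}'$ of linear fields mapped isomorphically onto $I$, and a graded complement $V'\supset V_0$ of $I$ in $V$. The map $(Z,\Theta')\mapsto\exp(L_Z)\Theta'$ identifies a neighbourhood of $(0,\Theta)$ in $\mathfrak{g}'\times(C\cap V')$ with a neighbourhood of $\Theta$ in $C$.

Let $t\in\C^*$ act on $V_k$ by $t^k$. Consider the fibre through $\Theta$ of the quotient map $C\cap V'\to V'/\!/\C^*$. A point of this fibre has $V_0$-component $\Theta$, and its other components have indices of a single sign. The first of them lies in $I\cap V'=0$, by (P) and Lemma \ref{first}. So the fibre is $\{\Theta\}$. By semicontinuity of fibre dimension, nearby points of $C\cap V'$ have zero-dimensional orbits, and therefore lie in $V_0$. Thus, as a set, $C$ is the product $\mathfrak{g}'\times(C\cap V_0)$ near $\Theta$.

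Choose $X$ near $X_1$ satisfying (Q). Define $\phi:\mathfrak{s}\times W\to C\cap V_0$ by $\phi(S',X')=R\wedge S'\wedge X'$. Let $\Theta'\in V_0$ be a tangent vector at $\Theta_X$. By Lemma \ref{first} and (Q), $\sigma(\Theta')$ is the class of some $\zeta\in\mathfrak{s}$. Then $S\wedge(\Theta'-R\wedge\zeta\wedge X)=0$. By Lemma \ref{basic}(a), $\Theta'$ lies in the image of $d\phi_{(S,X)}$. So this differential is onto the Zariski tangent space, and the image of $\phi$ contains a neighbourhood of $\Theta_X$ in $C\cap V_0$.

The linear conjugates of the image of $\phi$ therefore form an irreducible constructible set containing a neighbourhood of $\Theta_X$ in $C$. This proves the first two assertions. If $\rho=n-1$, then $\mathfrak{s}=\langle R,S\rangle$.
\end{proof}

\begin{lemma}\label{Q}
If $\cA^+$ has at least two points, a general $X\in W^\circ$ satisfies (Q).
\end{lemma}

\begin{proof}
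Choose affinely independent $m^0,\dots,m^\rho\in\cA$ with $m^0,m^1\in\cA^+$, and put $v_i=m^i-m^0$. We work on the quotient of $(\C^*)^{n+1}$ by the subtorus generated by $R$ and $S$. Its Lie algebra is $\mathfrak{t}/\langle R,S\rangle$, and $Y=x^{-m^0}X$ descends to it. An element $\nu$ as in (Q) gives a regular bivector field $B=Y\wedge\nu$ on the quotient, with
\begin{equation}\label{sym}
Y\wedge B=0,\qquad L_YB=0.
\end{equation}
It lies in a finite-dimensional space independent of $X$. For general $X$, the elements of $\mathfrak{s}$ provide $n-1-\rho$ independent solutions. By semicontinuity, it suffices to find one $X\in W$ for which \eqref{sym} has no more than this number.

Take $Y=\xi_0+\sum_{i\geq1}x^{v_i}\xi_i$ with very general admissible $\xi_i$. Let $B=\sum x^vB_v$ be a solution. We use the formula
$$L_{x^u\xi}(x^vB_v)=x^{u+v}\big(\pair{v}{\xi}B_v-\xi\wedge i_uB_v\big).$$
Order the exponents by the monoid generated by the $v_i$. A minimal exponent $v$ of $B$ satisfies $\pair{v}{\xi_0}=0$, so $v=0$. Thus $B$ is supported on that monoid and is determined by $B_0$.

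The system \eqref{sym} is unchanged when $Y$ and $B$ are multiplied by the same function. So the same reasoning applies with $m^1$ as the origin. The two conditions on the support leave only the exponents $0,v_1,\dots,v_\rho$.

Write $B_0=\xi_0\wedge\zeta$ with $\pair{v_1}{\zeta}=0$, and put $c_i=\pair{v_i}{\zeta}$. The coefficient of $x^{v_1}$ in $L_YB$ gives $B_{v_1}=\xi_1\wedge\zeta$. For $i\geq2$, the coefficients of $x^{v_i}$ and of $x^{v_1+v_i}$ in \eqref{sym} give
$$B_{v_i}=\xi_i\wedge\Big(\zeta-\frac{c_i\,\xi_0}{\pair{v_i}{\xi_0}}\Big)=\xi_i\wedge\Big(\zeta-\frac{c_i\,\xi_1}{\pair{v_i-v_1}{\xi_1}}\Big).$$
The vector $\xi_0/\pair{v_i}{\xi_0}$ is general in an affine hyperplane of dimension $n-2\geq1$, which is transverse to $\xi_i$ by \eqref{nonzero}. Hence $c_i=0$. So $\zeta$ lies in $\mathfrak{s}/\langle R,S\rangle$, which has dimension $n-1-\rho$.
\end{proof}

\subsection{Obstructions}

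\begin{prop}\label{obstruction}
Suppose that $\overline{\Fam}$ is an irreducible component. Let $X\in W^\circ$ be general, and let $\Omega$ be the form associated to $\Theta_X$.
\begin{enumerate}[(a)]
\item We have $\rho=n-1$.
\item Let $\chi_t$ be a family of local biholomorphisms preserving $R$, with $\chi_0=\mathrm{id}$, such that the forms $\chi_t^*\Omega$ are polynomial. Suppose that its velocity $Y$ at $t=0$ has degree $0$ and nonzero weight, and that $x^mY$ is polynomial for some $m\in\cA^+$. Then $R\wedge S\wedge Y$ is polynomial.
\item If $\cA^+\neq\emptyset$, conditions (2) and (3) of Theorem B hold.
\end{enumerate}
\end{prop}

\begin{proof}
By generic smoothness, the velocity of any curve in $C$ through $\Theta_X$ has the form $L_Z\Theta_X+\Theta_{X'}$, with $Z$ linear and $X'\in W$. Its image under $\sigma$ is the class of $[Z,S]$. This class is linear and has no component of weight $0$.

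(a) Apply this to $R\wedge(S+t\zeta)\wedge X$. It shows that every $\zeta\in\mathfrak{s}$ is tangent to $\Theta_X$. By Lemma \ref{basic}(b), $\mathfrak{s}=\langle R,S\rangle$, unless $e=\lambda=0$. In that case $\mathfrak{s}=\mathfrak{t}$ has dimension at least four, so it cannot lie in $\langle R,S,X\rangle$.

(b) For this curve, $\sigma$ is the class of $[Y,S]$, a nonzero multiple of $Y$. So $Y-Z$ is tangent for some linear $Z$ of the same weight. Now apply Lemma \ref{basic}(c).

(c) Write
\begin{equation}\label{logform}
\Omega=\sum_{m\in\cA}x_0\cdots x_n\,x^m\,\eta_m.
\end{equation}
Here $\eta_m$ has constant coefficients in the $dx_l/x_l$, and does not involve $dx_l$ if $m_l=-1$.

Suppose that $g\geq2$ divides all the $m_j+1$. Then $\Omega$ is a polynomial form in $x_j^g$ and the other variables. Choose $i\neq j$ and replace $x_j^g$ by $x_j^g+gt\,x_i^g$. This contradicts (b), with $Y=x_i^gx_j^{1-g}\partial_j$.

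Suppose that $m_j>m_i$ on $\cA$. Then $\Omega$ is a polynomial form in $x_ix_j$ and the $x_l$ with $l\neq i$. Replace $x_ix_j$ by $x_ix_j+tx_i^2$. This contradicts (b), with $Y=x_i^2x_j^{-1}\partial_i$.
\end{proof}

\section{The $p$-curvature}

In this section we fix a set $\cA'$ with $\emptyset\neq\cA^+\subset\cA'\subset\cA$, of rank $r\geq2$, that satisfies the condition of Lemma \ref{basic}(d). We make two assumptions:
\begin{enumerate}[(H1)]
\item either $\cA^+$ has rank $r$, or $r=2$;
\item either no variable is fixed, or $r=n-1$.
\end{enumerate}
The prime $p$ is always large in terms of $\bw$, $\lambda$ and $d$. Let $X=\sum_{m\in\cA'}x^m\xi_m$ have independent indeterminates $c=(c_{m,i})$ as coefficients. We work over an algebraic closure $\Bbbk$ of $\Fp(c)$.

We recall a standard consequence of the formulas of Jacobson and Hochschild; see \cite[\S\S3--4]{MP}. Let $T$ be an involutive module of vector fields. The \emph{$p$-curvature} $\psi(v)=v^p \bmod T$ is additive on $T$ and satisfies $\psi(av)=a^p\psi(v)$. Its values are flat, since $[v^p,v']=\mathrm{ad}_v^p(v')\in T$ for $v,v'\in T$. Applying this to the spans of $Y,Y^p,\dots,Y^{p^j}$, we obtain by induction
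\begin{equation}\label{scale}
(aY)^{p^j}\equiv a^{p^j}Y^{p^j}\quad\text{modulo }Y,Y^p,\dots,Y^{p^{j-1}}.
\end{equation}

Choose a basis $\zeta_1=R,\ \zeta_2=S,\ \zeta_3,\dots,\zeta_{n+1-r}$, with integer coefficients, of the fields in $\mathfrak{t}$ that are constant on $\cA'$. Their annihilator $L\subset\Fp^{n+1}$ is spanned by the differences of points of $\cA'$. For $0\leq j<r$ put
$$D_j=\zeta_1\wedge\dots\wedge\zeta_{n+1-r}\wedge X\wedge X^p\wedge\dots\wedge X^{p^j},$$
and define the Laurent polynomial $D$ by $D_{r-1}=D\,\delta_0\wedge\dots\wedge\delta_n$.

Specialize $X$ to a single term $x^m\xi_m$, with $m\in\cA^+$. By \eqref{scale} and Moore's determinant formula, $D$ becomes a nonzero constant times
\begin{equation}\label{moore}
x^{(1+p+\dots+p^{r-1})m}\prod_{b\in\PP(L)}\pair{b}{\xi_m}.
\end{equation}
The same specialization shows that $R,S,X,X^p,\dots,X^{p^{n-2}}$ are independent, and that
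\begin{equation}\label{crude}
\ord_{x_i}D_j\leq1+(1+p+\dots+p^j)\mu_i.
\end{equation}

\begin{lemma}\label{squarefree}
$D$ is square-free in $\Bbbk[x_0^{\pm1},\dots,x_n^{\pm1}]$.
\end{lemma}

\begin{proof}
$D$ is a form of degree $1+p+\dots+p^{r-1}$ in the products $c_{m,i}x^m$. Factor it as such over $\overline{\mathbb{F}}_p$. Each irreducible factor $E$ is also irreducible in $\overline{\mathbb{F}}_p[c,x^{\pm1}]$. For $m\in\cA^+$, it specializes to the part of \eqref{moore} indexed by a nonempty set $B_m\subset\PP(L)$. In particular no factor is repeated, and the exponent $(\deg E)m$ occurs in $E$.

By Gauss's lemma the factors remain pairwise coprime over $\Bbbk$. An irreducible polynomial with a nonzero partial derivative remains square-free over any field extension. So it suffices to exclude \emph{bad} factors: those which are not monomials in $x$, and whose exponents are all congruent modulo $p$.

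\emph{Case 1: $\cA^+$ has rank $r$.} We show that there is only one factor. It is then not bad, since its degree is $1$ modulo $p$.

Take $m\neq m'$ in $\cA^+$, and put $v=m'-m$ and $y=x^v$. Specialize $X$ to $x^mY$, where $Y=\xi+y\xi'$. Put $\alpha=\pair{v}{\xi}$ and $\alpha'=\pair{v}{\xi'}$. Since $[\xi,y\xi']=\alpha y\xi'$, Jacobson's formula gives
$$Y^p=\alpha^{p-1}Y+\Psi,\qquad\Psi=(\xi^p-\alpha^{p-1}\xi)+y^p(\xi'^p-\alpha'^{p-1}\xi').$$
The field $\Psi$ commutes with $Y$ and kills $y$. Its coefficients in the basis $\delta_i$ are $p$-th powers. Moore's formula now shows that, up to a monomial, $D$ specializes to
\begin{equation}\label{edge}
(\alpha+y\alpha')\prod_{a\in\PP(L/\Fp v)}\big(P_a(\xi)+P_a(y\xi')\big),\qquad P_a(\xi)=\prod_{j\in\Fp}\pair{a+jv}{\xi}.
\end{equation}
Each factor of the product has the form $z_1^p-z_2^{p-1}z_1+z_3^p-z_4^{p-1}z_3$ in independent variables. This form is irreducible, because the surface it defines in $\PP^3$ has only one singular point.

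The specialization of $E$ divides \eqref{edge}. Hence $B_m\setminus\{v\}$ is a union of sets $\{a+jv\mid j\in\Fp\}$, and so $B_m$ is invariant under all transvections with direction $v$. As $m'$ varies, the vectors $v$ span $L$, so these transvections generate $\mathrm{SL}(L)$. Therefore $B_m=\PP(L)$, and $E$ is the only factor.

\emph{Case 2: $r=2$.} Let $E$ be a bad factor, of degree $s\leq p+1$, and fix $m\in\cA^+$. We first show that $s\geq p$. If $\cA^+$ contains another point $m'$, then $sm\equiv sm'$ modulo $p$, so $s=p$. Suppose that $\cA^+=\{m\}$ and $s<p$. An exponent of $E$ has the form $sm+pv$ and is a sum of $s$ points of $\cA$. Then $m+v\in\cH$ has all entries at least $-s/p>-1$. So $m+v\in\cA^+$ and $v=0$. This makes $E$ a monomial, a contradiction.

Thus $D=FG$, where $G$ is a Laurent polynomial in the $x_i^p$, and either $F=x^m$ or $F=\sum_{m'}\ell_{m'}(\xi_{m'})x^{m'}$ with $\ell_{m'}$ linear. From $L_XD_1=0$ we get
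$$X(F)=F\sum_{m'}\pair{m'}{\xi_{m'}}x^{m'}.$$
For $F=x^m$ this contradicts \eqref{nonzero}. In the other case, the terms bilinear in $\xi_m$ and $\xi_{m'}$ give
$$\pair{m'-m}{\xi_m}\,\ell_{m'}(\xi_{m'})=\pair{m'-m}{\xi_{m'}}\,\ell_m(\xi_m).$$
Here $\ell_m\neq0$ by \eqref{moore}. By \eqref{nonzero}, $\ell_m$ is proportional to $m'-m$ for every $m'\in\cA'\setminus\{m\}$. This contradicts $r=2$.
\end{proof}

Define $\beta=\beta(p)\in\Z_{\geq0}^{n+1}$ by
$$\beta_i=\big\lfloor\ord_{x_i}(\Theta_X\wedge X^p)/p\big\rfloor.$$
By \eqref{crude} we have $\beta_i\leq\mu_i$. Below, $f$ runs over the irreducible polynomials in $\Bbbk[x]$.

\begin{lemma}\label{flat}
For each $f$, let $\nu_f\in N$ be flat and regular along $f$. Assume that the class of $\nu_f$ modulo $X^p$ is independent of $f$, and is homogeneous of degree $0$ and nonzero weight. Then $\nu_f=b_f^pX^p$, where $x^\beta b_f$ is regular along $f$.
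\end{lemma}

\begin{proof}
The classes of $\zeta_3,\dots,\zeta_{n+1-r},X^p,\dots,X^{p^{r-1}}$ form a flat basis of $N$. The coefficients of a flat element are killed by $R$, $S$ and all the $X^{p^j}$, hence by all vector fields. So they are $p$-th powers:
$$\nu_f=\sum_{i\geq3}a_i^p\zeta_i+b_f^pX^p+\sum_{j\geq2}h_j^pX^{p^j}.$$
The $a_i$ and $h_j$ are homogeneous and independent of $f$.

Suppose that some $h_j$ is nonzero, and take $j$ maximal. Then $h_j^pD_j=D_{j-1}\wedge\nu_f$ is regular along every $f$. By Lemma \ref{squarefree}, $h_j$ has poles only along coordinate hyperplanes. Since $h_j^p$ has degree $-p^je$, the bound \eqref{crude} yields
$$p^je\leq n+1+(1+p+\dots+p^j)\sum_i\mu_i.$$
Here $r\geq3$, so $\cA^+$ has several points by (H1), and $\sum\mu_i<e$. The inequality therefore fails for large $p$. Hence all the $h_j$ vanish.

By (H2), the $a_i$ occur only when no variable is fixed. In that case $D_{r-1}$ vanishes to order at most one along every $f$, and Cramer's rule shows that the $a_i$ are polynomials. They have degree $0$ and nonzero weight, so they vanish.

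Finally, $b_f^p\,\Theta_X\wedge X^p$ is regular along $f$. The last claim follows from Lemma \ref{squarefree} and the definition of $\beta$.
\end{proof}

\begin{prop}\label{liftp}
Let $\Theta(t)=\Theta_X+\sum_{l\geq k}t^l\Theta_l$ satisfy \eqref{cone} over $\Bbbk[t]$, where $k\geq1$ and the weights of the $\Theta_l$ are as in (P). Then there is a polynomial vector field $Z$ with
\begin{equation}\label{system}
Z\wedge\Theta_X=-x^\beta\,S\wedge\Theta_k.
\end{equation}
\end{prop}

\begin{proof}
Give $t$ degree $0$ and weight $\mp1$, so that $\Theta(t)$ is homogeneous. Let $T$ be the module of vector fields in the $x_i$, with coefficients in $\Bbbk[x,t]_{(t)}$, that are tangent to $\Theta(t)$. Let $\psi$ be its $p$-curvature. By a \emph{lift} we mean an element of $T$ congruent to $S$ modulo $t^k$.

For each $f$, some coefficient of $\Theta(t)$ is a unit in $\Bbbk[x,t]_{(f,t)}$. Over this ring the tangent fields form a direct summand with free quotient. Since $S\wedge\Theta(t)\equiv0$ modulo $t^k$, there is a lift $S_f=S+t^kZ_f$ with coefficients in this ring.

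Two lifts differ by $t^kv$ with $v\in T$, so their $p$-curvatures differ by $t^{pk}\psi(v)$. Hence $\psi(S_f)$ modulo $t^{pk}$ does not depend on the lift. The torus defining the two gradings permutes the lifts, so this class has degree $0$ and weight $0$. It vanishes at $t=0$, because $S^p=S$.

Suppose that $\psi(S_f)$ has order $s<pk$ in $t$, with leading coefficient $\nu\in N$. Then $\nu$ is flat and regular along every $f$. It has degree $0$ and weight $\pm s\neq0$. By Lemma \ref{flat}, $\nu=b^pX^p$, where $x^mb$ is a polynomial for $m\in\cA^+$. This polynomial has degree $0$ and nonzero weight, so $\nu=0$. This contradiction shows that $t^{pk}$ divides $\psi(S_f)$.

Let $\nu_f\in N$ be the value of $t^{-pk}\psi(S_f)$ at $t=0$. It is flat and regular along $f$. Change the lift by $t^kv$, where $v|_{t=0}\equiv aX$ modulo $R,S$. Then $\nu_f$ changes by $a^pX^p$. So its class modulo $X^p$ is independent of the lift, and has degree $0$ and weight $\pm pk$. Lemma \ref{flat} gives $\nu_f=b_f^pX^p$, with $x^\beta b_f$ regular along $f$.

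By the same transformation rule, the $3$-vector field
$$x^\beta\,R\wedge S\wedge\big(Z_f|_{t=0}-b_fX\big)$$
is independent of $f$. It is regular along every $f$, hence polynomial. By Lemma \ref{basic}(a), it equals $R\wedge S\wedge Z$ with $Z$ polynomial. Since $Z_f|_{t=0}\wedge\Theta_X=-S\wedge\Theta_k$, this field $Z$ solves \eqref{system}.
\end{proof}

We now return to characteristic zero.

\begin{cor}\label{P}
Assume that for each $j$ there are infinitely many primes $p$ with $\beta_j(p)=0$. Let $X\in W$ be supported on $\cA'$, with coefficients algebraically independent over $\mathbb{Q}$. Then $X$ satisfies (P).
\end{cor}

\begin{proof}
Take $\Theta_X+\sum_{l\geq k}\Theta_l$ as in (P), and fix $j$. Some vector $\beta\leq\mu$ with $\beta_j=0$ equals $\beta(p)$ for infinitely many $p$. For this $\beta$, equation \eqref{system} is a finite linear system in the coefficients of a homogeneous $Z$.

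Suppose that it has no complex solution. Then a linear combination of its equations reads $0=1$. Let $\mathcal{R}\subset\C$ be the algebra generated over $\Z[c]$ by the coefficients of that combination and of the $\Theta_l$. By Chevalley's theorem, for all large $p$ the map $\Z[c]\to\Bbbk$ extends to $\mathcal{R}$. This contradicts Proposition \ref{liftp}.

So $\sigma(\Theta_k)$ is the class of a field $Y_j=x^{-\beta}Z$ of degree $0$ and weight $\pm k$. This field has no pole along $x_j=0$, and $x^mY_j$ is polynomial for $m\in\cA^+$. By Lemma \ref{basic}(c), $R\wedge S\wedge Y_j$ is independent of $j$, so it is polynomial. By Lemma \ref{basic}(a), $\sigma(\Theta_k)$ is linear.
\end{proof}

\begin{proof}[Proof of Theorem A]
The condition $\rho=n-1$ is necessary by Proposition \ref{obstruction}(a). Assume $\rho\geq2$. We check the hypotheses of Proposition \ref{criterion}.

In case (i) we have $e\geq1$, since otherwise $\cA=\{0\}$. So $\cA^+$ has at least two points, and Lemma \ref{Q} gives (Q). If $\cA^+$ has rank at least two, take $\cA'=\cA^+$. Otherwise, add to $\cA^+$ one point of $\cA$ outside its affine span. Then (H1) and (H2) hold, and $\beta=\mu=0$. Corollary \ref{P} gives (P).

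In case (ii) we argue as in \cite{CP}. For general $X$, the complement of $U=\{d\Omega\neq0\}\subset\C^{n+1}$ has codimension at least three. Let $\Theta'$ be any tangent vector at $\Theta_X$, and work modulo $t^2$. Let $\Omega_t$ be the form associated to $\Theta_X+t\Theta'$, and $\Pi_t$ the bivector field associated to $d\Omega_t$. By involutivity, $\Pi_t$ is tangent to the rank three distribution, so it is decomposable. By Euler's formula, $\Theta_X+t\Theta'$ is a constant multiple of $R\wedge\Pi_t$.

Near a point of $U$ we can therefore write $\Theta_X+t\Theta'=R\wedge A_t\wedge B_t$, with $A_t$ and $B_t$ regular. As in Lemma \ref{basic}(b), $S$ is a regular combination of $R,A_0,B_0$. So $\sigma(\Theta')$ is locally the class of a regular vector field. By Lemma \ref{basic}(b) and $H^1(U,\cO)=0$, it is the class of a polynomial field, and hence it is linear. This proves (P).

Property (Q) was used in Proposition \ref{criterion} only for the elements $\sigma(\Theta')$ with $\Theta'\in V_0$. Such an element is flat, and we have just shown that it is the class of some $\zeta\in\mathfrak{t}$. Thus $L_\zeta\Theta_X\in\C\Theta_X$. Every $m\in\cA$ occurs in $\Theta_X$, so $\zeta\in\mathfrak{s}$, as required.
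\end{proof}

\section{Describing the components}

To prove Theorem B we must improve the bound $\beta_j\leq\mu_j$ when $x_j$ is fixed. We do so by perturbing $p$-closed vector fields, using the following classical identity.

\begin{lemma}\label{cartier}
Let $\partial$ be a derivation of a field of characteristic $p$, with $\partial^p=0$ and $\partial x=1$ for some $x$. Let $Y=P\partial$ with $P\neq0$. Then $Y^p=AY$ for some function $A$, and
$$Y^{p-1}(G)-AG=\partial^{p-1}(P^{p-1}G)\quad\text{for all }G.$$
\end{lemma}

\begin{proof}
Hochschild's formula gives $A$. Both sides are operators of order $p-1$ in $\partial$, with leading coefficient $P^{p-1}$, that vanish on the image of $Y$. Their difference, composed with $Y$, has order less than $p$ and kills $1,x,\dots,x^{p-1}$. So the difference is zero.
\end{proof}

\begin{lemma}\label{sharp}
Assume the hypotheses of Theorem B and conditions (1)--(3), and take $\cA'=\cA$. Then for each $j$ there are infinitely many primes $p$ with $\beta_j(p)=0$.
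\end{lemma}

\begin{proof}
We may assume that $x_j$ is fixed. Write $u_i(m)=m_i+1$. A point of $\cH$ which is a convex combination of points of $\cA$ lies in $\cA$. It lies in $\cA^+$ if some point of $\cA^+$ has positive coefficient in the combination.

Choose $m^1\in\cA$ with $m^1_j$ minimal. Then $m^1_j\leq0$ by Lemma \ref{basic}(d), so $m^1\notin\cA^+$, and $m^1_i=-1$ for one index $i$. If $i=j$, choose $m^2\in\cA^+$. If $i\neq j$, then $m^1_j=0$, and we use (3) to choose $m^2\in\cA$ with $0\leq m^2_j\leq m^2_i$. These properties persist when $m^2$ is replaced by the lattice point of the segment next to $m^1$. So we assume that the segment contains no further lattice point.

Put $a=u_i(m^2)$. Then $a\geq2$: for $i=j$ because $x_j$ is fixed, and for $i\neq j$ by $(*)$. If $i\neq j$, we also have
\begin{equation}\label{slope}
m^2_j/a<1.
\end{equation}

We next choose $\cC\subset\cA$ such that $\cC\cup\{m^1,m^2\}$ generates $\cH$. If $\cA^+$ generates $\cH$, take $\cC=\cA^+$. Otherwise $n=3$, and we take $\cC=\{m^3\}$, where $m^3$ is off the line $m^1m^2$ and as close to it as possible. We choose it in $\cA$ if $m^2\in\cA^+$, and in $\cA^+$ if not; in the latter case the line does not meet $\cA^+$. The triangle $m^1m^2m^3$ contains no other lattice point, so its vertices generate $\cH$. In all cases, (2) implies that $u_i(\cC)$ generates $\Z/a$.

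It suffices to find a specialization of $X$, over $\Bbbk[\varepsilon]/(\varepsilon^2)$, for which $\Theta_X\wedge X^p$ is not divisible by $x_j^p$. Below, the $c_m$ are algebraically independent, and $O(1)$ is bounded independently of $p$.

\emph{Case 1: $m^2\in\cA^+$.} For infinitely many $p$ there are $q^1,\dots,q^s\in\cC$, with $1\leq s=O(1)$ and $q^2,\dots,q^s\in\cA^+$, such that
$$\gamma=\Big(p-\sum_l u_i(q^l)\Big)\Big/a$$
is an integer. This holds for all $p$ if $\cC\subset\cA^+$. Otherwise it follows from Dirichlet's theorem, with $s=1$. Since $u_i(q^1)\neq0$, we have $x^{q^1}\delta_k\in W$ for some $k\neq i$. Take
$$X=P\partial_i+\varepsilon x^{q^1}\delta_k,\qquad P=x_i\sum_{m\in\cA^+\cup\{m^1\}}c_mx^m.$$
Lemma \ref{cartier} gives
$$X\wedge X^p=\varepsilon\,x_kP\,\partial_i^{p-1}\big(P^{p-1}x^{q^1}\big)\,\partial_i\wedge\partial_k.$$
In $P^{p-1}$ consider the term formed from $q^2,\dots,q^s$, from $\gamma$ copies of $m^2$, and from copies of $m^1$. Its multinomial coefficient is nonzero. After multiplication by $x^{q^1}$ it has degree $p-1$ in $x_i$, so it survives $\partial_i^{p-1}$. The result has order $0$ in $x_j$ if $i=j$, and order $pm^2_j/a+O(1)$ otherwise. By \eqref{slope}, $\ord_{x_j}(\Theta_X\wedge X^p)<p$ for large $p$.

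\emph{Case 2: $m^2_k=-1$ for some $k$.} Now $i,j,k$ are distinct and $\cC\subset\cA^+$. Put $b=u_k(m^1)$. Then $b\geq2$ by $(*)$.

Let $\Gamma\subset\Z/a\times\Z/b$ be generated by the pairs $(u_i(q),u_k(q))$ with $q\in\cC$. By (2), it maps onto both factors. So $\Gamma=\{(z,z')\mid z'\equiv\kappa z \bmod g\}$, where $g$ divides $a$ and $b$, and $\kappa$ is prime to $g$. Take $\kappa=1$ if $g=1$, and $1\leq\kappa<g$ otherwise. Then
$$1/a+\kappa/b\leq1.$$
Equality forces $a=b=2$ or $a=b=g=\kappa+1$. In both of these cases $u_i(q)/a+u_k(q)/b\geq1$ for all $q\in\cC$.

For every large $p$ we can therefore choose $q^1,\dots,q^s\in\cC$, with $1\leq s=O(1)$, such that
$$\gamma=\Big(p-\sum_l u_i(q^l)\Big)\Big/a,\qquad\gamma'=\Big(\kappa p-\sum_l u_k(q^l)\Big)\Big/b$$
are positive integers and $\ell=\gamma+\gamma'+s-1\leq p-1$. Put $G=x^{q^1}$ and
$$H=x_ix_k\sum_{m\in\cA^+\cup\{m^1,m^2\}}c_mx^m,\qquad Y=(\partial_kH)\partial_i-(\partial_iH)\partial_k.$$
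Then $Y\in W$, and we take $X=Y+\varepsilon G\delta_i$. Its divergence is $\varepsilon\,u_i(q^1)G$.

Suppose that $x_j^p$ divides $\Theta_X\wedge X^p$. The multivector $R\wedge S\wedge\partial_i\wedge\partial_k$ has order at most one in $x_j$, so $x_j^{p-1}$ divides $X\wedge X^p$. We work in the local ring of the hyperplane $x_j=0$, modulo $x_j^{p-1}$. There $P=\partial_kH$ is a unit, so $X^p\equiv A'X$ for some function $A'$. Bracketing with $X$ gives $X(A')\equiv0$, and hence $\dive X^p\equiv A'\dive X$.

On the other hand, $L_{X^p}=L_X^p$ and $\varepsilon^2=0$ give $\dive X^p=X^{p-1}(\dive X)$. The derivation $\partial=Y/P$ sends $x_i$ to $1$, and kills $H$ and the variables other than $x_i,x_k$. So $\partial^p=0$, and Lemma \ref{cartier} yields $\partial^{p-1}(G/P)\equiv0$. It follows that $G\equiv Y(h)$, where
$$h=\sum_{l=0}^{p-2}\frac{(-1)^lx_i^{l+1}}{(l+1)!}\,\partial^l(G/P).$$
Thus $H^\ell G\equiv\dive(H^\ell hY)$, and so
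$$\partial_i^{p-1}\partial_k^{p-1}(H^\ell G)\equiv0\pmod{x_j^{p-1}}.$$
(This is the operator in the St\"ohr--Voloch formula \cite{SV}.)

In $H^\ell$ consider the term formed from $q^2,\dots,q^s$, from $\gamma$ copies of $m^2$ and from $\gamma'$ copies of $m^1$. Its coefficient is nonzero because $\ell<p$. After multiplication by $G$ it has degree $p-1$ in $x_i$ and $\kappa p-1$ in $x_k$, so it survives the operator. Its order in $x_j$ is $pm^2_j/a+O(1)$, which is less than $p-1$ by \eqref{slope}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B]
The conditions are necessary by Proposition \ref{obstruction}. Assume that they hold. Then $\cA'=\cA$ satisfies (H1) and (H2). By Lemma \ref{sharp} and Corollary \ref{P}, every $X\in W$ with algebraically independent coefficients satisfies (P).

If $\cA^+$ has at least two points, Lemma \ref{Q} gives (Q). Otherwise $n=3$ and $\cA^+=\{\mu\}$. Suppose that, for such an $X$, there is a nonzero regular flat element of degree $0$. Reduce it as in Corollary \ref{P}. For all large $p$ we get a nonzero element $b^pX^p$, where $b$ has degree $-e$ and $x^\beta b$ is a polynomial. Thus $\sum\beta_j\geq e=\sum\mu_j$, so $\beta(p)=\mu\neq0$ for all large $p$. This contradicts Lemma \ref{sharp}. Hence (Q) holds, and Proposition \ref{criterion} finishes the proof.
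\end{proof}

\begin{example}\label{counter}
Hypothesis $(*)$ cannot be omitted. Take $\bw=(7,4,1)$, $\lambda=7$ and $d=11$. On $\cH$ we have $m_0=3s$, where $s=2m_1+m_2+1$. The set
$$\cA^+=\{(3,0,0,7),\ (6,0,1,3),\ (9,1,0,0)\}$$
generates $\cH$. The points of $\cA$ with $s\leq0$ are $(0,0,-1,11)$ and $(0,-1,1,10)$. These five points show that the family is nonempty and satisfies (1)--(3).

After a diagonal change of coordinates, the part of a general $X$ with $s=0$ is $x_3^{10}Z$, where $Z=x_3\partial_2+x_2\partial_1$. Put $\tau=tx_3/x_0$ and
$$\chi_t(x)=\big(x_0,\ x_1+\tau x_2+\tfrac12\tau^2x_3,\ x_2+\tau x_3,\ x_3\big).$$
The part of \eqref{logform} with $s=0$ is a form in $x_0$, $x_3$ and $2x_1x_3-x_2^2$, so $\chi_t$ preserves it. In any other term, the pull-back of the monomial vanishes to order $2s-1\geq1$ along $x_0=0$, while $\chi_t^*\eta_m$ has at most a simple pole. Hence $\chi_t^*\Omega$ is polynomial. The velocity $Y=x_3Z/x_0$ has weight $-2$, and $R\wedge S\wedge Y$ has a pole. By Proposition \ref{obstruction}(b), $\overline{\mathcal{F}((7,4,1),7,12)}$ is not an irreducible component.
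\end{example}

\begin{proof}[Proof of Theorem C]
(a) Let $M$ be the lattice of differences of points of $\cH$, and let $M_j=\{v\in M\mid v_j=0\}$. Each $M_j$ has rank $n-2$, and together they span $M\otimes\mathbb{Q}$. Let $\Lambda$ be the least number such that every $M_j$ contains $n-2$ independent vectors of sup norm at most $\Lambda$. We take
$$c(\bw)=(n+1)^2w_1\Lambda.$$

If some $m\in\cA$ has $m_1\leq0$, then $\lambda\leq dw_2$. If some $m\in\cA$ has $m_0\leq0$, then $\lambda\geq dw_n-w_1$. So when $\lambda$ is outside the stated interval, $x_1$ or $x_0$ divides every $X\in W$, and the family is empty.

Suppose now that $ew_n+c(\bw)<\lambda<ew_2-c(\bw)$. The real affine span of $\cH$ contains a point with all entries at least $(n+1)\Lambda$. For each $j$, it also contains a point with $j$-th entry $0$ and all other entries at least $(n+1)\Lambda$. Indeed, after assigning $(n+1)\Lambda$ to the entries concerned, the remaining weight divided by the remaining degree lies in $[w_n,w_2]$. This interval lies in the convex hull of any $n$ of the weights.

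Round the first point to $\cH$ with error at most $(n-1)\Lambda$, and add independent vectors of $M$ of norm at most $\Lambda$, one at a time. This shows that $\cA^+$ has rank $n-1$. The congruence modulo $g_j$ says exactly that $\cH$ has a point with $m_j=0$. If it holds, rounding the second point gives such a point in $\cA^+$. So if all the congruences hold, Theorem A(i) applies.

On $\cH$ we have $(w_j-w_i)m_j\equiv\lambda-ew_i$ modulo $g_j$ for $i\neq j$, and $w_j-w_i$ is prime to $g_j$. If the congruence fails, $m_j$ therefore lies in a fixed nonzero class modulo $g_j$. If this class is $-1$, then (2) fails and Proposition \ref{obstruction}(c) applies. Otherwise the family is empty by Lemma \ref{basic}(d).

Finally, a prime dividing two of the $g_j$ would divide all the weights. So the $g_j$ are pairwise coprime, and the congruences define a single class.

(b) Let $h$ be large. Consider the $h^n$ vectors $\bw$ with
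$$(2n-2i+1)h<w_i\leq(2n-2i+2)h,\qquad i=1,\dots,n.$$
At least half of them have relatively prime entries. We discard two subsets, depending on a large constant $K$. Implied constants depend only on $n$ unless indicated.

First, $g$ divides $g_j$ for $O(h^n/g^{n-1})$ vectors. So the vectors with some $g_j>K$ number $O(h^n/K)$.

Second, let $v\in\Z^{n+1}$ be primitive, with $\sum v_i=0$, $v_j=0$ and $\|v\|\leq h$. The integer vectors $\bw$ with $\sum v_iw_i=0$ form a lattice of rank $n-1$ and covolume comparable to $\|v\|$. It has $n-1$ independent vectors of length $O(h)$, so it contains $O(h^{n-1}/\|v\|)$ of our vectors. We sum over $v$, which ranges in a lattice of rank $n-1$. It follows that, for all but $O(h^n/K)$ vectors $\bw$, no $M_j$ has a nonzero vector of norm at most $h^{1/(n-2)}/K$.

Fix $K$ so that at least $h^n/4$ vectors remain. Each $M_j$ has covolume $O(h)$. By Minkowski's second theorem, the remaining vectors satisfy $\Lambda=O_K(h^{1/(n-2)})$. Take $h=\lfloor\theta d^{\,n-2}\rfloor$ with a small constant $\theta>0$. Then $c(\bw)<eh/4$, while $w_2-w_n\geq h$. By (a), each remaining $\bw$ gives a component for at least $eh/(2K^{n+1})-1$ values of $\lambda$.

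By Lemma \ref{basic}(b), the linear fields tangent to $\Theta_X$ form the space $\langle R,S\rangle$. So a component comes from at most two pairs $(\bw,\lambda)$, as observed in \cite[\S2]{C}. The number of components is therefore at least a constant times $h^{n+1}d$, which has order $d^{\,n^2-n-1}$.
\end{proof}

We close with explicit components for the weights which, by \cite{C}, carry no GK foliation.

\begin{cor}
For $q\geq3$, the variety $\overline{\mathcal{F}((q+1,q,1),2q,q+2)}$ is an irreducible component of $\mathscr{F}_2(q+2,3)$.
\end{cor}

\begin{proof}
The set $\cA^+$ contains $(0,1,0,q-1)$ and $(q-2,0,2,0)$, so no variable is fixed. The point $(-1,0,1,q)\in\cA$ is not on the line through them. Apply Theorem A(i).
\end{proof}

\end{document}
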